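\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\st}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\pt}[1]{\par\smallskip\noindent\textbf{#1}~}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\WKL}{\mathrm{WKL}_0}
\newcommand{\MTT}{\mathrm{MTT}^2_2}
\newcommand{\bMTT}{\mathrm{bMTT}^2_2}
\newcommand{\RT}{\mathrm{RT}^2_2}
\newcommand{\EM}{\mathrm{EM}_{<\infty}}
\newcommand{\WF}{\mathrm{WF}(\omega^\omega)}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\BS}{\mathrm{B}\Sigma}
\newcommand{\Cod}{\mathrm{Cod}}
\newcommand{\sub}{\trianglelefteq}

\begin{document}
\title{Self-embeddings and the Strength of\\ Milliken's Tree Theorem for Height Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
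\maketitle

\begin{abstract}
\noindent We determine the proof-theoretic strength of $\MTT$, Milliken's tree theorem for 2-colourings of the strong subtrees of height two of a finite product of finitely branching trees. Below, $\WF$ asserts that $\omega^\omega$ is well-founded, and $\Cod(M/K)$ is the family of subsets of a cut $K$ that are coded in $M$.

\st{Theorem A.}\textit{For a countable structure $\M=(M,A)$ satisfying $\IS_1$ but not $\IS_2$, these conditions are equivalent:}
\pt{(1)}$\M\models\BS_2+\WF$.
\pt{(2)}\textit{$\M$ has a proper initial self-embedding whose range $K$ satisfies $(K,\Cod(M/K))\models\WKL+\MTT$.}
\pt{(3)}\textit{$\M$ expands to a model of $\RCA+\MTT$.}

\st{Theorem B.}\textit{$\RCA+\MTT$ proves $\BS^0_2+\WF$, and $\WKL+\MTT$ is $\forall\Pi^0_4$-conservative over $\RCA+\BS^0_2+\WF$. It is $\Pi^1_1$-conservative when $\neg\IS^0_2$ is added to both theories. Moreover, it does not prove $\IS^0_2$.}

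\st{Theorem C.}\textit{For trees of bounded branching, both conservation results hold without $\WF$, so this form of Milliken's theorem is finitistically reducible. Also, the first order part of the Erd\H{o}s--Moser principle for arbitrarily many colours is $\BS_2$.}
\end{abstract}

\sect{1.~INTRODUCTION}

Milliken's tree theorem \cite{Mi} is a common generalization of Ramsey's theorem and the Halpern--L\"auchli theorem \cite{HL}, and it underlies much of structural Ramsey theory. Its reverse mathematics was investigated by Angl\`es d'Auriac, Cholak, Dzhafarov, Monin, and Patey \cite{ACDMP}, in response to a question of Dobrinen. For each fixed height $n\geq3$ it is equivalent to $\mathrm{ACA}_0$. For height two it implies Ramsey's theorem for pairs, $\RT$, and is strictly weaker than $\mathrm{ACA}_0$. That separation uses $\omega$-models, so it gives no information about number-theoretic consequences.

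For several weaker principles such information is now available, after a long line of work that includes the proof by Chong, Slaman, and Yang \cite{CSY} that $\RT$ does not imply $\IS^0_2$. Theorem 1.1 lists the results closest to ours. In part (c), $\mathrm{TT}^2_2$ is the tree theorem for pairs, and the result answers a question of Chong, Li, Wang, and Yang \cite{CLWY}.

\st{1.1.~Theorem.}
\pt{(a)}(Patey--Yokoyama \cite{PY}; Le Hou\'erou--Levy Patey--Yokoyama \cite{LPY}) \textit{$\WKL+\RT$ is $\forall\Pi^0_3$-conservative over $\RCA$, and $\forall\Pi^0_4$-conservative over $\RCA+\BS^0_2$.}
\pt{(b)}(Cholak--Jockusch--Slaman \cite{CJS}; Hwang \cite{Hw}) \textit{$\RT$ is $\Pi^1_1$-conservative over $\RCA+\IS^0_2$, and over $\RCA+\BS^0_2$.}
\pt{(c)}(Le Hou\'erou--Patey \cite{LP1}) \textit{$\WKL+\mathrm{TT}^2_2$ is $\forall\Pi^0_4$-conservative over $\RCA+\BS^0_2$.}
\pt{(d)}(Patey \cite{Pa}) \textit{The Ordered Variable Word theorem for words is $\Pi^1_1$-conservative over $\RCA+\BS^0_2$.}
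\medskip

We know of no published conservation theorem for $\MTT$ below $\mathrm{ACA}_0$. In particular, it appears to have been open whether $\MTT$ implies $\IS^0_2$, even for the binary tree. Theorem 1.2 answers this question and identifies the exact proof-theoretic strength, which depends on the branching. Here $\bMTT$ is the restriction of $\MTT$ to trees of bounded branching, and $\EM$ is the Erd\H{o}s--Moser principle for arbitrarily many colours.

\st{1.2.~Theorem.}
\pt{(a)}\textit{A countable model of $\IS_1+\neg\IS_2$ expands to a model of $\RCA+\MTT$ iff it satisfies $\BS_2+\WF$ iff it is isomorphic to a proper cut of itself whose coded sets satisfy $\WKL+\MTT$.}
\pt{(b)}\textit{$\WKL+\MTT$ and $\RCA+\BS^0_2+\WF$ have the same $\forall\Pi^0_4$ consequences. Both are consistent with $\neg\IS^0_2$, and with this axiom added they have the same $\Pi^1_1$ consequences.}
\pt{(c)}\textit{Part (b) also holds for the pair $\WKL+\bMTT$ and $\RCA+\BS^0_2$. Moreover, $\WKL+\EM$ is $\Pi^1_1$-conservative over $\RCA+\BS^0_2$.}
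\medskip

Rather than add sets to a given model, we build a cut whose coded sets contain the required solutions, and then show that the model is isomorphic to that cut.

Section 2 fixes notation and quotes the results we use. Section 3 contains the lower bound and a criterion for a cut to be isomorphic to the whole model. Section 4 constructs the finite objects inside which the cut will be found, and Section 5 develops their Ramsey theory. Parts (a) and (b) of Theorem 1.2 are proved in Section 6, and part (c) in Section 7. Section 8 describes what remains open.

\sect{2.~PRELIMINARIES}

Our background references are \cite{Ka} and \cite{Si}.

\begin{itemize}
\item A $\forall\Pi^0_n$ sentence has the form $\forall X\,\varphi(X)$ with $\varphi\in\Pi^0_n$. The axiom $\neg\IS^0_2$ says that $\Sigma^0_2$ induction fails for some set parameter.

\item First order structures have the form $\M=(M,A)$, where $A\subseteq M$, and all formulae and schemes may mention $A$. The theory $\BS_2$ includes $\IS_1$. In its models, $\Sigma_2$ and $\Pi_2$ are closed under bounded quantification. An \textit{expansion} of $\M$ is a second order structure $(M,\mathcal X)$ with $A\in\mathcal X$. If $\M\models\IS_1$, its $\Delta_1$-definable sets form an expansion satisfying $\RCA$.

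\item A \textit{cut} is a nonempty initial segment closed under successor. For a cut $I$ we write $x>I$ for $x\notin I$. An object is \textit{$M$-finite} if it has a code in $M$. For a cut $K$ closed under multiplication, put $\K=(K,A\cap K)$ and
\[\Cod(M/K)=\{E\cap K: E\text{ is $M$-finite}\}.\]
A \textit{proper initial self-embedding} of $\M$ is an isomorphism onto such a $\K$ with $K\neq M$. A proper cut $K$ is \textit{semiregular} if $E\cap K$ is bounded in $K$ whenever $E$ is $M$-finite and $|E|\in K$.

\item $\WF$ says that for no $d$ is there an infinite lexicographically descending sequence in $\mathbb N^d$. In a first order structure it is asserted of the $\Delta_1$-definable sequences, and is then a $\Pi_3$ sentence. See \cite{KrY} for equivalent principles.

\item A finite set $Y$ is \textit{$\omega^0$-large} if it is nonempty. It is \textit{$\omega^{i+1}$-large} if $Y\setminus\{\min Y\}$ includes $\min Y$ many $\omega^i$-large sets, each lying entirely below the next.

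\item A \textit{tree} is a nonempty set of finite sequences, closed under initial segments, with finite levels and no terminal nodes. In second order arithmetic it comes with the function listing its levels. A \textit{forest} $T$ is a finite nonempty sequence of trees, regarded as disjoint. We write $T(n)$ for its set of nodes of length $n$.

\item A \textit{strong subforest} $U$ of $T$ with levels $\ell_0<\ell_1<\cdots$ is obtained as follows. Choose one node of level $\ell_0$ in each tree. Given the nodes of $U$ of level $\ell_i$, choose exactly one extension of level $\ell_{i+1}$ of each of their immediate successors in $T$. A \textit{fan} is a strong subforest with two levels. Its lower nodes are its \textit{roots}.

\item $\MTT$ asserts that for every forest and every 2-colouring of its fans, there is an infinite strong subforest $U$ such that all fans contained in $U$ have the same colour. This is the product version of the theorem in \cite{ACDMP}. The principle $\bMTT$ is its restriction to forests with a common bound on the number of immediate successors of a node. A single non-branching tree gives $\RT$.

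\item A colouring $c$ of pairs is \textit{fallow} on $H$ if $c(x,z)\in\{c(x,y),c(y,z)\}$ for all $x<y<z$ in $H$. The principle $\EM$ says that every finite colouring of pairs is fallow on an infinite set.
\end{itemize}

\st{2.1.~Theorem.}(Kirby--Paris; see \cite{KP} and \cite[Ch.~10]{Ka}) \textit{Let $K$ be a proper cut of $\M\models\IS_1$.}
\pt{(a)}\textit{If $K$ is semiregular, then $(K,\Cod(M/K))\models\WKL$.}
\pt{(b)}\textit{If $\K\prec_{\Sigma_1}\M$, then $\K\models\BS_2$.}

\st{2.2.~Theorem.}(Chong--Mourad \cite{CM}) \textit{If $\M\models\BS_2$, then any two disjoint bounded $\Sigma_2$-definable sets are separated by an $M$-finite set. In particular, no proper cut is both $\Sigma_2$- and $\Pi_2$-definable.}

\st{2.3.~Theorem.}\textit{$\RCA$ proves the following.}
\pt{(a)}(Hirst \cite{Hi}; Kreuzer \cite{Kr}) \textit{Each of $\RT$ and $\EM$ implies $\BS^0_2$.}
\pt{(b)}(See \cite[Lem.~3.2]{KY} and \cite[Sec.~2]{LPY}) \textit{If $\WF$ holds, then every infinite set has an $\omega^i$-large subset for every $i$.}
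\pt{(c)}(Shelah \cite{Sh}) \textit{There is a monotone primitive recursive function $\mathrm{HJ}$ such that if $N\geq\mathrm{HJ}(s,r)$, then every $r$-colouring of the words of length $N$ over $s$ letters has a monochromatic combinatorial line.}

\st{2.4.~Theorem.}(Towsner--Yokoyama \cite{TY}; see also \cite{IY}) \textit{$\WKL+\IS^0_2+\EM$ is $\Pi^1_1$-conservative over $\RCA+\IS^0_2$.}

\sect{3.~BASIC RESULTS}

We first check that the base theory of Theorem B cannot be weakened.

\st{3.1.~Proposition.}$\RCA+\MTT\vdash\BS^0_2+\WF$.

\st{Proof.}Theorem 2.3(a) gives $\BS^0_2$. Suppose $(\xi_\ell:\ell\in\mathbb N)$ descends in $\mathbb N^d$, where the coordinates are numbered $1,\dots,d$ and coordinate $d$ is the most significant. Write $\ell\sim_k\ell'$ if $\xi_\ell$ and $\xi_{\ell'}$ agree in all coordinates greater than $k$. Thus $\sim_0$ is equality and $\sim_d$ has one class.

For $1\leq k\leq d$, let $T_k$ be a tree whose nodes of level $\ell$ have $\xi_\ell(k)+1$ immediate successors. Let $T_0$ consist of the sequences whose $\ell$-th entry is a tuple $(s_1,\dots,s_d,i)$ with $s_k\in T_k(\ell)$ and $i<2$.

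Consider nodes $x_k\in T_k(L)$ for $k\leq d$. Call $\ell<L$ \textit{$k$-correct} if the component $s_k$ of the $\ell$-th entry of $x_0$ is an initial segment of $x_k$. Let $E_0=[0,L)$. Form $E_k$ by taking, from each $\sim_k$-class, the last $k$-correct member of $E_{k-1}$, if there is one. Then $E_k$ depends only on $x_0,\dots,x_k$, and $|E_d|\leq1$. Colour $(x_0,\dots,x_d)$ by the bit $i$ in the entry of $x_0$ indexed by the member of $E_d$, and by $0$ if $E_d=\varnothing$. Colour each fan by the colour of its tuple of roots.

Let $U$ be an infinite strong subforest with first two levels $\ell<L$, and with nodes $t_0,\dots,t_d$ of level $\ell$. Fix $i<2$, and take $x_0\in U\cap T_0(L)$ with $\ell$-th entry $(t_1,\dots,t_d,i)$. Suppose $x_0,\dots,x_{k-1}$ have been chosen so that $\ell\in E_{k-1}$. The later members $\ell'$ of $E_{k-1}$ with $\ell'\sim_k\ell$ have distinct values $\xi_{\ell'}(k)<\xi_\ell(k)$, so there are at most $\xi_\ell(k)$ of them. For each of them, the component $s_k$ extends at most one immediate successor of $t_k$. Choose $x_k\in U\cap T_k(L)$ above an immediate successor that none of these components extends. Then $\ell\in E_k$.

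The resulting tuple has colour $i$, and it is the tuple of roots of a fan in $U$. Hence $U$ contains fans of both colours.\qed

\begin{itemize}
\item From here until the end of the proof of Theorem 6.1, $\M$ is a countable model of $\BS_2+\neg\IS_2$, except in the statement of that theorem.

\item Take a proper cut $I_0$ that is $\Sigma_2$-definable from a parameter $p$. Let $I$ be the downward closure of $\{\exp^n(p):n\in I_0\}$, where $\exp(x)=2^x$. Then $I$ is a proper cut closed under exponentiation, and it is $\Sigma_2$-definable from $p\in I$. Fix $a>I$, and put $b=2^a$.

\item Write $I=\{n:\exists y\,\pi(n,y)\}$, where $\pi$ is $\Pi_1$ with parameter $p$. Replacing $\pi(n,y)$ by $\forall n'\leq n\,\exists y'\leq y\,\pi(n',y')$, we may assume that it is provably downward closed in $n$ and upward closed in $y$. For $n\in I$, let $g(n)$ be the least $y$ with $\pi(n,y)$. The function $g$ is nondecreasing and has a $\Sigma_2$ graph. It is cofinal in $M$, since otherwise $I$ would be $\Pi_1$-definable.
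\end{itemize}

\st{3.2.~Lemma.}\textit{For every $\Pi_2$ formula $\varphi(x)$ with parameters and every $m\in M$, there is an $M$-finite $\rho:[0,m]\to[0,b]$ such that, for $x\leq m$, $\varphi(x)$ holds iff $\rho(x)>I$.}

\st{Proof.}Write $\varphi(x)$ as $\forall z\exists w\,\delta(x,z,w)$ with $\delta\in\Delta_0$. Divide $[0,m]\times I$ according to whether $(x,n)$ satisfies $\forall z\leq g(n)\,\exists w\,\delta(x,z,w)$. Both parts are $\Sigma_2$-definable, so some $M$-finite $C$ includes the positive part and misses the negative part. Let $\rho(x)$ be the least $n\leq b$ with $(x,n)\notin C$, or $b$ if there is none. This works because $g$ is cofinal.\qed

The next theorem is a variant of the back-and-forth arguments of Kossak \cite{Ko} and of Fiori-Carones, Ko{\l}odziejczyk, Wong, and Yokoyama \cite{FKWY}. The transfer of a coded type, one piece at a time, through a shared exponentially closed cut is as in Bahrami--Enayat \cite[Thm.~3.3]{BE}.

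\st{3.3.~Theorem.}\textit{Let $K$ be a cut of $M$ with $a\in K$ and $\K\models\BS_2$. Suppose $\K$ and $\M$ satisfy the same $\Sigma_2$ formulae with parameters $\leq a$. Then some isomorphism $\M\to\K$ fixes $I$ pointwise.}

\st{Proof.}In $\K$, the formula $\exists y\,\pi(n,y)$ defines an initial segment that agrees with $I$ up to $a$, so it defines $I$. Hence the definition of $g$ yields a cofinal nondecreasing map $g_N:I\to N$ for both $N=M$ and $N=K$.

Let $\exists y\,V(e,u,y)$ be a universal $\Sigma_2$ formula, with $V\in\Pi_1$. For a finite tuple $u$ from $N$, put
\[D_N(u)=\{\langle e,m\rangle\in I:\ \exists y\leq g_N(m)\ V(e,u,y)\text{ holds in }N\}.\]
Both $D_N(u)$ and $I\setminus D_N(u)$ have $\Sigma_2$ definitions from $u$ and $p$, and these are the same in the two models.

For tuples $u$ from $M$ and $v$ from $K$, write $u\equiv v$ if they satisfy the same $\Sigma_2$ formulae with parameters in $I$. The empty tuples are equivalent. Also, $D_M(u)=D_K(v)$ implies $u\equiv v$, since $g_M$ and $g_K$ are cofinal. By countability, it suffices to show that $\equiv$ has the back-and-forth property. The two directions have the same proof.

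Suppose $u\equiv v$ and $u'\in M$. By Theorem 2.2, there is an $M$-finite $t\subseteq[0,a)$ with $t\cap I=D_M(u,u')$. Its code is less than $2^a$, so it belongs to both models. Choose $m\in I$ with $u'\leq g_M(m)$. For $n\in I$, the code of $t\cap[0,n)$ lies in $I$. Therefore the statement
\[\text{there is }w\leq g(m)\text{ such that }D(u,w)\text{ agrees with }t\text{ below }n\tag{$*_n$}\]
is $\Sigma_2$ in $u$ and parameters from $I$. It holds of $u$ in $\M$, and hence of $v$ in $\K$.

Suppose no $w\leq g_K(m)$ has $D_K(v,w)=t\cap I$. Then for each such $w$ there is $k\in I$ at which the two sets disagree. By $\BS_2$ in $\K$, these $k$ can be found with $g_K(k)$ below a common bound. As $g_K$ is cofinal and nondecreasing, they then lie below a single $n\in I$, contrary to $(*_n)$. Thus $(u,u')\equiv(v,w)$ for some $w$.\qed

\sect{4.~SCAFFOLDS}

The cut $K$ will be located inside an $M$-finite object that imitates the $\Sigma_2$ theory of $\M$. Put $F(x)=2^{2^{2^x}}$, and let $f_e$ be the $e$-th iterate of $F$.

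We use finite sets $\tau$ of numbers carrying the structure of a rooted tree. We always require that $\tau[u]$, the set consisting of $u$ and its descendants, is an interval of $\tau$ with least element $u$. The last common ancestor of leaves $x$ and $y$ is denoted $x\wedge y$.

\st{4.1.~Definition.}Let $S\subseteq[0,b)$ be $M$-finite. An \textit{$e$-scaffold of shape $(i,S)$} is defined recursively.
\begin{itemize}
\item For shape $(0,\varnothing)$, it is a single node, a \textit{leaf}.
\item For shape $(i+1,S)$, its root $u$ is a \textit{fork}. It has $f_e(u)$ children, each the root of an $e$-scaffold of shape $(i,S)$.
\item For shape $(0,S)$ with $S\neq\varnothing$, its root $u$ is a \textit{head} with \textit{label} $\min S$. It has one child, the root of an $e$-scaffold of shape $(f_e(u),S\setminus\{\min S\})$.
\end{itemize}
Write $u\ll v$ for $f_{b+1}(u)<v$. A scaffold is \textit{sparse} if its nodes exceed $b$, and $u\ll v$ for all nodes $u<v$. Write $\tau'\sub\tau$ if $\tau'\subseteq\tau$, the descendant relation of $\tau'$ is inherited from $\tau$, and every head of $\tau'$ is a head of $\tau$ with the same label.
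\medskip

Fix a universal $\Pi_2$ formula $\forall z\exists w\,\theta(x,z,w)$, with $\theta\in\Delta_0$. Every standard $\Pi_2$ formula with parameters $\leq a$ has an index $x\leq b$. Let $\rho$ be given by Lemma 3.2 for this formula on $[0,b]$. A scaffold $\tau$ is \textit{faithful} if the following hold for all $x\leq b$.

\pt{(F1)}If $u$ and $v$ are heads, $v$ is a proper descendant of $u$, and the label of $v$ is at most $\rho(x)$, then $\forall z\leq u\,\exists w\leq v\,\theta(x,z,w)$.
\pt{(F2)}If $u$ is a head with label greater than $\rho(x)$, then $\exists z\leq u\,\forall w\leq\max\tau[u]\,\neg\theta(x,z,w)$.

\st{4.2.~Theorem.}\textit{If $\M\models\WF$, then there is a sparse faithful $b$-scaffold of some shape $(0,S)$ such that $S\cap I$ is cofinal in $I$.}

\st{Proof.}Let $P(S)$ say that there are sparse faithful $b$-scaffolds of shape $(0,S)$ with arbitrarily large roots. This is a $\Pi_2$ condition, and $P(\varnothing)$ holds. Put $\mu(S)=\min(S\cup\{b\})$.

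\st{4.2.1.~Lemma.}\textit{Suppose $P(S)$ holds and $I<m\leq\mu(S)$. Then $P(S\cup\{n\})$ holds for some $n$ with $I<n<m$.}

\st{Proof.}The set $\{n<m:P(S\cup\{n\})\}$ is $\Pi_2$-definable, so it differs from $I$ by Theorem 2.2. It is therefore enough to show that it includes $I$.

Let $n\in I$. Every $x\leq b$ with $\rho(x)<n$ indexes a false $\Pi_2$ statement. By $\BS_2$, all sufficiently large $u$ satisfy $\exists z\leq u\,\forall w\,\neg\theta(x,z,w)$ for all these $x$. Fix any such $u>b$. Every $x\leq b$ with $\rho(x)\geq\mu(S)$ indexes a true statement. So there is $v\gg u$ such that $\forall z\leq u\,\exists w\leq v\,\theta(x,z,w)$ for all those $x$.

Using $P(S)$ and $\IS_1$, form a $\Delta_1$-definable sequence, indexed by $M$,
\[v\ll u_0\ll\sigma_0\ll y_0\ll u_1\ll\sigma_1\ll y_1\ll\cdots.\]
Here $u_j$ and $y_j$ are numbers, $\sigma_j$ is a sparse faithful $b$-scaffold of shape $(0,S)$, and the inequalities apply to all its nodes.

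Each $\omega^i$-large $Y\subseteq\{y_j:j\in M\}$ yields a $b$-scaffold of shape $(i,S)$, by recursion on $i$. Let $\min Y=y_j$. If $i=0$, take $\sigma_j$. Otherwise take $u_j$ as the root, and attach the scaffolds obtained from $f_b(u_j)$ successive $\omega^{i-1}$-large subsets of $Y\setminus\{y_j\}$. There are enough of these because $f_b(u_j)<y_j$.

Use Theorem 2.3(b) to do this with $i=f_b(u)$, and put $u$ on top as a head with label $n$. The result is sparse. Its only heads are $u$ and those in the $\sigma_j$, so it is faithful by the choice of $u$ and $v$.\hfill$\square$ Lemma 4.2.1
\medskip

Apply Lemma 3.2 to $P$, obtaining an $M$-finite function $\rho^*$ on the $M$-finite subsets of $[0,b)$. Put $r(S)=\min(\rho^*(S),\mu(S))$. Thus $r(S)>I$ iff $P(S)$ holds and $\mu(S)>I$.

Carry out the following primitive recursion in $\M$. Let $S_0=\varnothing$. While $r(S_i)>0$, let $n_i$ be the least $n<r(S_i)$ that maximizes $r(S_i\cup\{n\})$, and put $S_{i+1}=S_i\cup\{n_i\}$. Since
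\[r(S_{i+1})\leq n_i<r(S_i),\]
the recursion stops, and $J=\{i:r(S_i)>I\}$ is an initial segment of its indices. We have $0\in J$. If $i\in J$, then Lemma 4.2.1 with $m=r(S_i)$ gives $i+1\in J$, and so $n_i>I$. If $i\notin J$ and $n_i$ is defined, then $n_i\in I$.

By $\IS_1$, there is a greatest index $i^*$ for which a sparse faithful $b$-scaffold of shape $(0,S_{i^*})$ exists. Since $J$ has no last element, $i^*>J$. Given $n\in I$, take the greatest $i<i^*$ with $n_i>n$; it exists because $n_0>I$. If $i$ were in $J$, then $i+1$ would also qualify. Hence $n<n_i\in S_{i^*}\cap I$, and $S=S_{i^*}$ is as required.\qed

\sect{5.~CANONICAL COLOURINGS OF FANS}

All arguments in this section concern $M$-finite objects and take place in $\M$. The inductions are on $\Pi_1$ statements. Fix a forest $T$ whose levels are given by a primitive recursive function with parameters.

\begin{itemize}
\item $Q(n)$ is the set of \textit{states} of level $n$. A state is either a \textit{tuple}, consisting of one node of level $n$ from each tree, or a fan whose upper level is $n$.

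\item A \textit{lift} is a map $T(n)\to T(n')$ that sends each node to an extension of itself. It induces a map $Q(n)\to Q(n')$, by moving the nodes of level $n$.

\item A \textit{splitting} of $[n,n']$ consists of a level $\ell\in[n,n')$ and lifts $\alpha:T(n)\to T(\ell)$ and $\beta:T(\ell+1)\to T(n')$. Its \textit{routes} are the lifts $t\mapsto\beta(s_t)$, where each $s_t$ is an immediate successor of $\alpha(t)$.

\item $[n,n']$ is an \textit{$r$-window} if, for every $\kappa:Q(n')\to r$, it has a splitting such that for each $q\in Q(n)$ the value $\kappa(\lambda(q))$ is the same for all routes $\lambda$.

\item Put $h(n)=n+2+\sum_{m\leq n}(|T(m)|+|Q(m)|)$. Define $G_0(n)=n+1$ and $G_{i+1}(n)=G_i^{h(n)}(n)$, where the exponent denotes iteration. An inequality $G_i(n)\leq L$ includes the assertion that the value exists. It persists when $i$ or $n$ is decreased.
\end{itemize}

The following proof reorganizes the original argument of Halpern and L\"auchli \cite{HL} so as to keep track of bounds.

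\st{5.1.~Theorem.}\textit{If $G_i(n)\leq L$ for $i=2^{|T(n)|}r^{|Q(n)|}$, then $[n,L]$ is an $r$-window.}
\medskip

We need two lemmas. Let $t_1,\dots,t_m\in T(n)$, and let $\Omega_j\subseteq T(L)$ be a nonempty set of extensions of $t_j$. The \textit{rank} of a nonempty $X\subseteq\Omega_j$ is the greatest $\ell\in[n,L]$ such that every extension of $t_j$ of level $\ell$ has an extension in $X$.

Let $\mathcal R$ be a finite partial order with an arbitrary rank function into $[0,L]$, and let $j\leq m$. A \textit{condition} is a tuple $(X_1,\dots,X_j,R)$ with $\varnothing\neq X_k\subseteq\Omega_k$ and $R\in\mathcal R$. Conditions are ordered coordinatewise, and the rank of a condition is the least rank of its entries. Let $C(\bar x,R)$ be a relation on $\prod_{k\leq j}\Omega_k\times\mathcal R$ that persists when $R$ is decreased. Fix a threshold $\ell_0\geq n$, and consider two properties.

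\pt{Meet$_i$:}For every $\ell\geq\ell_0$, every condition $(\bar X,R)$ of rank $\geq G_i(\ell)$, and all extensions $s_k$ of $t_k$ of level $\ell$, there are $\bar x\in\prod X_k$ extending $\bar s$ and $R'\leq R$ of rank $\geq\ell$ such that $C(\bar x,R')$.
\pt{Fill$_i$:}For every $\ell\geq\ell_0$, every condition of rank $\geq G_i(\ell)$ has a refinement $(\bar X',R')$ of rank $\geq\ell$ such that $C(\bar x,R')$ for all $\bar x\in\prod X'_k$.

\st{5.1.1.~Lemma.}\textit{For all such data, $\mathrm{Meet}_i$ implies $\mathrm{Fill}_{i+2^j-1}$.}

\st{Proof.}We use induction on $j$. For $j=0$ the properties coincide. Suppose $C(\bar x,y,R)$ satisfies Meet$_i$ in dimension $j+1$, and put $i'=i+2^j-1$. Regard the pairs $(Y,R)$, where $\varnothing\neq Y\subseteq\Omega_{j+1}$, as a new partial order, ranked by the smaller of the two ranks. Let $C'(\bar x,(Y,R))$ say that $C(\bar x,y,R)$ for all $y\in Y$. It suffices to prove Meet$_{i'+1}$ for $C'$. Indeed, the induction hypothesis then gives Fill$_{i'+2^j}$ for $C'$, which is the desired property of $C$.

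So let $\ell\geq\ell_0$, let $(\bar X,Y,R)$ have rank $\geq G_{i'+1}(\ell)$, and let $\bar s$ have level $\ell$. For each extension $s$ of $t_{j+1}$ of level $\ell$, let $C_s(\bar x,R')$ say that $C(\bar x,y,R')$ for some $y\in Y$ extending $s$. Temporarily cap all ranks in $\mathcal R$ at the rank of $Y$. Then $C_s$ satisfies Meet$_i$ with threshold $\ell$: for $\ell'\geq\ell$, extend $s$ to level $\ell'$ and use Meet$_i$ for $C$. By induction, $C_s$ satisfies Fill$_{i'}$ with threshold $\ell$.

There are at most $h(\ell)$ nodes $s$, and $G_{i'+1}(\ell)=G_{i'}^{h(\ell)}(\ell)$. Applying Fill$_{i'}$ for each $s$ in turn, we obtain $(\bar X',R')\leq(\bar X,R)$ of rank $\geq\ell$ such that $C_s(\bar x,R')$ for all $s$ and all $\bar x\in\prod X'_k$. Choose such an $\bar x$ extending $\bar s$, and let $Y'$ consist of one witness $y$ for each $s$. Then $(Y',R')$ has rank $\geq\ell$ and $C'(\bar x,(Y',R'))$ holds.\qed

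\st{5.1.2.~Lemma.}\textit{Suppose every $\Omega_j$ has rank $\geq G_{(r-1)2^m}(n)$, and $\prod_{j\leq m}\Omega_j$ is $r$-coloured. Then there are extensions $s_j$ of $t_j$ on a common level below $L$, and sets $X_j\subseteq\Omega_j$, such that $\prod X_j$ is monochromatic and every immediate successor of $s_j$ has an extension in $X_j$.}

\st{Proof.}We use induction on $r$, for all $n$, $\bar t$, and $\bar\Omega$ simultaneously. For $r=1$ take $s_j=t_j$. For $r+1$ colours, put $i=(r-1)2^m$. Let $\mathcal R$ be a single point of rank $L$, let $C$ be the last colour class, and use the threshold $n+1$.

If Meet$_i$ holds, then so does Fill$_{i+2^m-1}$. Since $G_{i+2^m-1}(n+1)\leq G_{i+2^m}(n)$, we may apply it with $\ell=n+1$ and take $s_j=t_j$. If Meet$_i$ fails, there are a level $\ell$, sets $X_j$ of rank $\geq G_i(\ell)$, and a tuple $\bar s$ of level $\ell$ above which $\prod X_j$ omits the last colour. Apply the induction hypothesis above $\bar s$.\qed

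\noindent\textbf{Proof of Theorem 5.1.}~Let $t_1,\dots,t_m$ list $T(n)$, and let $\Omega_j$ consist of all extensions of $t_j$ of level $L$. The members of $\prod\Omega_j$ are the lifts $\lambda:T(n)\to T(L)$. Given $\kappa$, colour $\lambda$ by $(\kappa(\lambda(q)):q\in Q(n))$, and apply Lemma 5.1.2. Put $\alpha(t_j)=s_j$. Let $\beta$ send the immediate successors of $s_j$ into $X_j$, and let it be an arbitrary lift elsewhere. Every route then belongs to $\prod X_j$.\qed

We now attach windows to the leaves of a scaffold. Let $\tau$ be a sparse $(e+1)$-scaffold of shape $(0,S)$, where $e<b$, with leaves $x_0<\dots<x_N$. Let $0=n_0<\dots<n_{N+1}$, and call $[n_i,n_{i+1}]$ the \textit{window of $x_i$}. For a node $v$, the windows of the leaves in $\tau[v]$ make up an interval $[v^-,v^+]$. Assume:

\pt{(W1)}The window of each leaf $x$ is an $x$-window.
\pt{(W2)}$|Q(v^-)|\leq v$ for every node $v$.
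\medskip

Let $c$ colour the fans of $T$ with $k\leq\min\tau$ colours. Once splittings of the windows have been chosen, a \textit{run through $v$} starts from a state in $Q(v^-)$ and passes through the windows under $v$ in order, applying an arbitrary route in each. There are two variations.
\begin{itemize}
\item A run that starts from a tuple may be \textit{opened at $x$}. In the window of $x$, its current tuple $q$ is then replaced by the fan with roots $\alpha(q)$ whose upper nodes are the $\beta$-images of the immediate successors of those roots.
\item A run that reaches the window of $y$ with a fan $q$ may be \textit{closed at $y$}. It then stops, and \textit{outputs} $c(\alpha(q))$.
\end{itemize}

\st{5.2.~Theorem.}\textit{There are splittings of the windows, a function $\chi:S\to k$, and an $e$-scaffold $\tau'\sub\tau$ of shape $(0,S)$ whose leaves are leaves of $\tau$, with the following property. If $x<y$ are leaves of $\tau'$, and $\ell$ is the label of the nearest head above $x\wedge y$, then every run from the tuple of level $0$ that is opened at $x$ and closed at $y$ outputs $\chi(\ell)$.}
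\medskip

For a non-branching tree this is close to the partition theorems for large sets in \cite{KY} and \cite{LP2}. Choosing the splittings from right to left follows Shelah's method \cite{Sh}.

The \textit{tier} of a fork in a scaffold is the label of the nearest head above it. If there is no such head, its tier is its shape. Theorem 5.2 is the case of the next lemma in which $v$ is the root and $\kappa$ is constant.

\st{5.2.1.~Lemma.}\textit{Let $v\in\tau$ and $\kappa:Q(v^+)\to v$. There are splittings of the windows under $v$, and an $e$-scaffold $\sigma\sub\tau[v]$ with the same root and shape as $\tau[v]$, whose leaves are leaves of $\tau$, such that the following hold for runs through $v$ from any fixed $q\in Q(v^-)$.}
\pt{(a)}\textit{All runs that are neither opened nor closed end in states with the same $\kappa$-value.}
\pt{(b)}\textit{If $q$ is a fan, all runs closed at leaves of $\sigma$ have the same output.}
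\pt{(c)}\textit{If $q$ is a tuple, all runs opened at leaves of $\sigma$, and not closed, end in states with the same $\kappa$-value.}
\pt{(d)}\textit{If $q$ is a tuple, the output of a run opened at $x$ and closed at $y$, where $x<y$ are leaves of $\sigma$, depends only on the tier of $x\wedge y$ in $\sigma$.}

\st{Proof.}We use induction on $|\tau[v]|$. Call the list of the values in (a)--(c) that apply to $q$, together with the function on tiers in (d), the \textit{record} of $q$. All nodes are nonstandard, which is enough for the numerical estimates below.
\medskip

\noindent\texttt{CASE 1}: $v$ is a leaf. Choose the splitting by (W1). This gives (a). Parts (b) and (c) each concern a single run, and (d) is vacuous.
\medskip

\noindent\texttt{CASE 2}: $v$ is a fork, with children $w_1<\dots<w_s$, where $s=f_{e+1}(v)$. If $v$ has shape $(i,S')$, then $i,|S'|\leq v$ by sparseness. So the scaffolds under consideration have at most $2v$ tiers.

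Put $\kappa_s=\kappa$. For $j=s,\dots,1$, apply the induction hypothesis to $w_j$ and $\kappa_j$, obtaining splittings and a scaffold $\sigma_j$. Let $\kappa_{j-1}$ assign to each state in $Q(w_j^-)$ its record.

To justify this we must bound the number of colours. If $\kappa_j$ has at most $r$ values, then $\kappa_{j-1}$ has at most $r^2v^{3v}$. Hence each $\kappa_j$ has at most
\[(v^{3v+1})^{2^s}\leq F(s)\leq f_{b+1}(v)<w_j\]
values, as required.

Fix $q\in Q(v^-)$. By (a) for $w_1,\dots,w_{j-1}$, all unopened runs from $q$ reach $w_j$ in states with the same record. If $q$ is a fan, this record determines the output $B_j(q)$ on closing at any leaf of $\sigma_j$.

If $q$ is a tuple, the record determines the function $D_j(q)$ on the tiers of $\sigma_j$. By (c), it also determines the $\kappa_j$-value after opening at any leaf of $\sigma_j$. By (a) and (b) for the later children, that value determines the final $\kappa$-value $C_j(q)$, and the output $E_{jj'}(q)$ on closing at any leaf of $\sigma_{j'}$, for each $j'>j$. None of these quantities depends on the routes.

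Colour each pair $j<j'$ by the list of all applicable $B_j(q)$, $C_j(q)$, $D_j(q)$, and $E_{jj'}(q)$. By (W2), there are at most $v^{(2v+2)v}\leq H$ colours, where $H=2^{v^3}$. Since
\[H^{H(f_e(v)+1)}\leq F(f_e(v))=s,\]
the finite Ramsey theorem gives a homogeneous set of size $f_e(v)+1$. Discard its last member. Let $\sigma$ have root $v$, with the $\sigma_j$ for the remaining indices $j$ attached. Then (a)--(d) hold.
\medskip

\noindent\texttt{CASE 3}: $v$ is a head, with child $w$. Apply the induction hypothesis to $w$ and $\kappa$, obtaining $\sigma'$. The forks of $\sigma'$ with no head above them fall into $f_{e+1}(v)$ tiers. Colour each of these tiers by the list of its outputs in (d), as $q$ ranges over the tuples in $Q(v^-)$. There are at most $v^v$ colours, so some $f_e(v)$ of these tiers have the same colour.

Working downwards, replace each fork in any other of these tiers by its first child, deleting the subtrees of its other children. This does not change the meet of two surviving leaves. Put $v$ back on top to obtain $\sigma$. The retained tiers merge into one, and (d) holds by their choice. Parts (a)--(c) are inherited.\qed

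\sect{6.~THE SELF-EMBEDDING AND CONSERVATION THEOREMS}

Tanaka \cite{Ta} showed that every countable nonstandard model of $\WKL$ is isomorphic to a proper initial segment of itself. In Theorem 6.1 we proceed in the opposite order: the self-embedding comes first, and it supplies the sets.

\st{6.1.~Theorem.}\textit{For a countable $\M\models\IS_1+\neg\IS_2$, these conditions are equivalent:}
\pt{(1)}$\M\models\BS_2+\WF$.
\pt{(2)}\textit{$\M$ has a proper initial self-embedding whose range $K$ satisfies $(K,\Cod(M/K))\models\WKL+\MTT$.}
\pt{(3)}\textit{$\M$ expands to a model of $\RCA+\MTT$.}

\st{Proof.}For $(2)\Rightarrow(3)$, pull $\Cod(M/K)$ back along the embedding, noting that it contains $A\cap K$. Proposition 3.1 gives $(3)\Rightarrow(1)$.

Assume (1), and take $\tau_0$ from Theorem 4.2. A \textit{stage} is an $e$-scaffold $\tau\sub\tau_0$ of shape $(0,S)$, where $e\leq b$ is nonstandard and $S\cap I$ is cofinal in $I$. The root of a stage is a head with label in $I$.

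A \textit{task} is an $M$-finite initial part of a forest, up to some level, together with a colouring of its fans with some number $k$ of colours. We continue its trees without branching, and give the new fans colour $0$. Each task thus has a function $h$ as in Section 5.

\st{6.1.1.~Lemma.}\textit{Let $\tau$ be a stage, and consider a task with $k,h(0)\leq\min\tau$. There is a stage $\tau'\sub\tau$ for which one of the following holds.}
\pt{(i)}$h(\min\tau')>\max\tau'$.
\pt{(ii)}\textit{There is an $M$-finite strong subforest $U$ that has a level in $(x,z)$ whenever $x<y<z$ are leaves of $\tau'$. The colour of a fan in $U$ depends only on its two levels. The resulting colouring of pairs of levels is fallow, and it is constant if $k=2$.}

\st{Proof.}Let $\tau$ be an $e$-scaffold of shape $(0,S)$. Call a head $u$ \textit{good} if $h(u)\leq\max\tau[u]$. If some head $u$ with label in $I$ is not good, then $\tau'=\tau[u]$ satisfies (i).

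Otherwise, let $\ell_1$ be the greatest member of $S$ such that all heads with label $\leq\ell_1$ are good, and let $\ell_0$ be its predecessor in $S$. Both exceed $I$, since $S\cap I$ is cofinal in $I$. For $j<2$, form $\sigma_j$ by deleting the proper descendants of the heads with label $\ell_j$, which become leaves. Then $\sigma_j$ is a stage of shape $(0,S\cap[0,\ell_j))$. By goodness,
\[h(x)<v\quad\text{whenever $x$ is a leaf of $\sigma_1$ and $x<v\in\sigma_1$.}\tag{$\dagger$}\]

We claim that if $v$ has shape $(i,\varnothing)$ in $\sigma_1$ and $h(n)\leq v$, then $G_i(n)\leq\max\sigma_1[v]$. This is clear for $i=0$. For the induction step, $v$ has at least $h(n)$ children. By $(\dagger)$ and the induction hypothesis, the $j$-th iterate of $G_{i-1}$ at $n$ is at most the last leaf under the $j$-th child. The claim follows.

Let $x_0<\dots<x_N$ be the leaves of $\sigma_0$. Put $n_0=0$ and $n_{i+1}=\max\sigma_1[x_i]$. For $v\in\sigma_0$, the level $v^-$ is either $0$ or a leaf of $\sigma_1$ preceding $v$. Hence $h(v^-)\leq v$, which gives (W2). Applying the claim to the child of $x_i$ in $\sigma_1$, we get
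\[G_{f_e(x_i)}(n_i)\leq n_{i+1}.\]
Since $|T(n_i)|,|Q(n_i)|\leq x_i$ and $2^{x_i}x_i^{x_i}\leq f_e(x_i)$, Theorem 5.1 gives (W1).

Apply Theorem 5.2 to $\sigma_0$, obtaining splittings, a function $\chi$, and an $(e-1)$-scaffold $\tau^*$. If $k\neq2$, put $\tau'=\tau^*$. If $k=2$, choose a colour class $S'$ of $\chi$ with $S'\cap I$ cofinal in $I$. Working downwards, replace the subtree at each head whose label is not in $S'$ by the subtree at its first proper descendant that is a head or a leaf. This gives a stage $\tau'$ of shape $(0,S')$. Meets of surviving leaves, and the nearest heads above those meets, are unchanged.

To build $U$, start with $Z_0=T(0)$. If $x_i$ is a leaf of $\tau'$, put $\alpha(Z_i)$ into $U$, and let $Z_{i+1}$ consist of the $\beta$-images of all immediate successors of nodes in $\alpha(Z_i)$. Otherwise let $Z_{i+1}$ be the image of $Z_i$ under one fixed route. Here $\alpha$, $\beta$, and the route belong to the window of $x_i$.

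Then $U$ is a strong subforest with one level for each leaf of $\tau'$, lying in the window of that leaf. If $x<y<z$ are leaves of $\tau'$, the window of $y$ is included in $(x,z)$.

Consider a fan in $U$ whose levels come from leaves $x<y$, and trace its nodes back through the windows. The nodes being followed in any one window are distinct, so their moves can be combined into a single route. The colour of the fan is therefore the output of a run opened at $x$ and closed at $y$. By Theorem 5.2 it is determined by $x\wedge y$, and it is constant when $k=2$. Finally, $x\wedge z\in\{x\wedge y,\,y\wedge z\}$ for leaves $x<y<z$, which gives fallowness.\hfill$\square$ Lemma 6.1.1
\medskip

We build stages $\tau_0\trianglerighteq\tau_1\trianglerighteq\cdots$ in $\omega$ steps, treating each of the following countably many requirements infinitely often.
\begin{itemize}
\item \textit{For each task.} Apply Lemma 6.1.1 if its hypothesis holds. Otherwise do nothing.
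\item \textit{For each $M$-finite $E$ and each $n\in I$.} Let $\tau$ be the current stage and $u$ its root. The child of $u$ is a fork with at least $u+4$ children. Choose one of them, $v$, that is not among the first three. If $|E|\leq u$, choose it so that $E\cap[v,\max\tau[v]]=\varnothing$. Pass to $\tau[u']$, where $u'\in\tau[v]$ is a head whose label is in $I$ and exceeds $n$.
\end{itemize}

Let $u_i=\min\tau_i$, and let $K$ be the downward closure of $\{u_i:i\in\omega\}$. The sequence $(u_i)$ is nondecreasing and increases infinitely often, so $K$ is a cut. Moreover, $b\in K$ and $K<\max\tau_i$ for every $i$. Requirements of the second kind make $K$ semiregular. Thus $(K,\Cod(M/K))\models\WKL$.

Consider an instance of $\MTT$ in this model. The function sending $n\in K$ to the coloured forest up to level $n$ is coded in $M$. By overspill, some task agrees with the instance on all levels in $K$. Its function $h$ maps $K$ into $K$, because $h(n)$ is elementary in the data up to level $n$.

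Lemma 6.1.1 was eventually applied to this task, yielding a stage $\tau'$. Alternative (i) is impossible, since $\min\tau'\in K<\max\tau'$. So let $U$ be as in (ii). At each later step of the second kind, three siblings lie between the old root and the new root. Each has a leaf of $\tau'$ in its $\tau'$-subtree, and these leaves also precede the new root. Hence $U$ has a level between the two roots. The levels of $U$ in $K$ are therefore unbounded in $K$, and the trace of $U$ on the instance is a coded solution. Thus $\MTT$ holds. By Theorem 2.3(a), $\K\models\BS_2$.

It remains to verify the agreement required by Theorem 3.3. The $u_i$ are heads on a single branch of the faithful scaffold $\tau_0$, and their labels form a cofinal subset of $I$. Let $x\leq b$.

If $\rho(x)>I$, then (F1) gives $\forall z\leq u_i\,\exists w\leq u_j\,\theta(x,z,w)$ whenever $u_i<u_j$. So $\K\models\forall z\exists w\,\theta(x,z,w)$. If $\rho(x)\in I$, choose $u_i$ with label greater than $\rho(x)$. By (F2), some $z\leq u_i$ has no witness up to $\max\tau_0[u_i]$, and hence none in $K$.

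By the choice of $\rho$, the models $\K$ and $\M$ agree on all $\Pi_2$ formulae with parameters $\leq a$. Theorem 3.3 now provides the self-embedding.\qed

\st{6.2.~Theorem.}\textit{Let $W=\RCA+\BS^0_2+\WF$.}
\pt{(a)}\textit{$\WKL+\MTT+\neg\IS^0_2$ is $\Pi^1_1$-conservative over $W+\neg\IS^0_2$.}
\pt{(b)}\textit{$\WKL+\MTT$ is $\forall\Pi^0_4$-conservative over $W$.}
\pt{(c)}\textit{$\WKL+\MTT$ does not prove $\IS^0_2$.}
\medskip

Parts (b) and (c) use a standard construction.

\st{6.2.1.~Lemma.}\textit{Let $\M\models\IS_2$ be nonstandard, and let $\psi$ be a $\Pi_3$ sentence with parameters that is true in $\M$. Then some cut of $\M$ containing the parameters satisfies $\BS_2+\neg\IS_2+\psi$.}

\st{Proof.}Write $\psi$ as $\forall x\exists y\,\eta(x,y)$ with $\eta\in\Pi_1$. Let $\gamma(x)$ be the least $y>2^x$ such that, for all $x'\leq x$, some $y'\leq y$ satisfies $\eta(x',y')$, and the universal $\Sigma_1$ formula, if true of $x'$, has a witness $\leq y$. By $\IS_2$, the function $\gamma$ and all its iterates are total.

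Take a nonstandard $m$ above the parameters, and let $K$ be the downward closure of $\{\gamma^i(m):i\in\omega\}$. This cut is bounded by $\gamma^m(m)$. We have $\K\prec_{\Sigma_1}\M$ and $\K\models\psi$, and Theorem 2.1(b) gives $\K\models\BS_2$.

The graph of $\gamma$ is built from $\Sigma_1$ formulae by connectives and bounded quantifiers, so it is absolute between $\K$ and $\M$. Hence the $\Sigma_2$ formula ``$\gamma^i(m)$ exists'' defines $\omega$ in $\K$.\qed

\noindent\textbf{Proof of Theorem 6.2.}~(a) Take a countable model of $W+\neg\IS^0_2$ in which a given $\Pi^1_1$ sentence fails. Let $A$ be the join of a counterexample and a set witnessing $\neg\IS^0_2$. Condition (2) of Theorem 6.1 yields an expansion of $(M,A)$ to a model of $\WKL+\MTT$. Both the given sentence and $\IS^0_2$ fail there.

(b) Suppose $W$ does not prove $\forall X\,\varphi(X)$, where $\varphi\in\Pi^0_4$. There is a countable nonstandard $(M,A)\models\BS_2+\WF+\neg\varphi(A)$. After fixing a witness for the first quantifier of $\neg\varphi(A)$, its conjunction with $\WF$ becomes a $\Pi_3$ sentence. By Lemma 6.2.1, we may therefore assume that $\IS_2$ fails. Now apply Theorem 6.1 as in (a).

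(c) Apply Lemma 6.2.1 to a countable nonstandard model of true arithmetic, with $A=\varnothing$ and $\psi=\WF$. Then apply Theorem 6.1.\qed

\sect{7.~BOUNDED BRANCHING}

The long stretches of forks between consecutive heads served only to supply windows. When the branching is bounded, much shorter windows suffice.

\st{7.1.~Theorem.}\textit{Every countable $\M\models\BS_2+\neg\IS_2$ has a proper initial self-embedding whose range $K$ satisfies $(K,\Cod(M/K))\models\WKL+\bMTT+\EM$.}

\st{Proof.}Change Definition 4.1 so that the child of a head of shape $(0,S)$ has shape $(1,S\setminus\{\min S\})$. Require each task to come with a bound $D$ on the number of immediate successors of its nodes, and add $\mathrm{HJ}(D^n,n^n)$ to $h(n)$. For a task arising from an instance of $\bMTT$ in $\Cod(M/K)$, we can take $D\in K$. The new $h$ then still maps $K$ into $K$, because $\K\models\IS_1$. Three steps of the proof of Theorem 6.1 are affected.

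First, Lemma 4.2.1 now needs only an $\omega^1$-large set, which exists by $\IS_1$. This removes the only use of $\WF$.

Second, in Case 3 of Lemma 5.2.1 there is just one tier to consider, and we retain it.

Third, (W1) in Lemma 6.1.1 needs a new proof. Let $[n,n']$ be the window of a leaf $x$ of $\sigma_0$. As before, $n,|T(n)|,|Q(n)|\leq x$. There are at least two leaves of $\sigma_1$ under $x$, so $(\dagger)$ gives
\[n'>h(x)\geq n+\mathrm{HJ}(D^x,x^x).\]
Enumerate the immediate successors of each node by the numbers below $D$, allowing repetitions. A word of length $n'-n$ over the alphabet $D^{T(n)}$ then determines a lift $\lambda:T(n)\to T(n')$. Given $\kappa:Q(n')\to x$, colour the word by $(\kappa(\lambda(q)):q\in Q(n))$. Theorem 2.3(c) gives a monochromatic line.

The letters before the first variable position determine a level $\ell$ and a lift $\alpha:T(n)\to T(\ell)$. For an immediate successor $s$ of $\alpha(t)$, choose a digit $i<D$ that names it. Let $\beta(s)$ be the node reached from $t$ when the $t$-coordinate of the variable is $i$, and extend $\beta$ to a lift. Every route of this splitting corresponds to a point of the line. This proves (W1).

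The rest of the construction is unchanged, and it gives $\WKL+\bMTT$ and the self-embedding. A $k$-colouring of pairs is a $k$-colouring of the fans of one non-branching tree. So the fallowness clause of Lemma 6.1.1 gives $\EM$ by the same argument.\qed

\st{7.1.1.~Corollary.}
\pt{(a)}\textit{$\WKL+\bMTT$ is $\forall\Pi^0_4$-conservative over $\RCA+\BS^0_2$ and does not prove $\IS^0_2$. It is $\Pi^1_1$-conservative when $\neg\IS^0_2$ is added to both theories.}
\pt{(b)}\textit{$\WKL+\bMTT$ is $\forall\Pi^0_3$-conservative over $\RCA$, and $\Pi_2$-conservative over primitive recursive arithmetic.}
\pt{(c)}\textit{$\WKL+\EM$ is $\Pi^1_1$-conservative over $\RCA+\BS^0_2$. Its first order part is $\BS_2$.}

\st{Proof.}For (a), repeat the proof of Theorem 6.2 using Theorem 7.1. Part (b) follows from (a) and the classical theorems of Friedman, Paris, and Parsons: $\RCA+\BS^0_2$ is $\forall\Pi^0_3$-conservative over $\RCA$, which is $\Pi_2$-conservative over primitive recursive arithmetic (see \cite{PY}).

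For (c), let $(M,A)\models\BS_2+\neg\varphi(A)$ be countable, where $\varphi$ is arithmetical. Then $\WKL+\EM$ does not prove $\forall X\,\varphi(X)$. This follows from Theorem 2.4 if $(M,A)\models\IS_2$, and from Theorem 7.1 otherwise. The last assertion follows using Theorem 2.3(a).\qed

\sect{8.~CLOSING REMARKS AND OPEN QUESTIONS}

\noindent\textbf{8.1.~Remark.}~Since $\bMTT$ implies $\RT$, Theorem 7.1 and the theorem of Cholak, Jockusch, and Slaman together yield Hwang's theorem in 1.1(b). Hwang's theorem was not used above.

\st{8.2.~Question.}\textit{What is the full first order part of $\RCA+\MTT$?}

\noindent We have not determined it. Theorem 6.2 describes the $\forall\Pi^0_4$ consequences, and all $\Pi^1_1$ consequences in the presence of $\neg\IS^0_2$. It says nothing about more complex sentences in models of $\IS_2$, where the cut $I$ is unavailable.

\st{8.3.~Question.}\textit{Does the restriction of $\MTT$ to a single finitely branching tree imply $\WF$?}

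\noindent Theorem 6.2 bounds this restriction from above, but Proposition 3.1 uses $d+1$ trees to exclude a descending sequence in $\omega^d$.

\st{8.4.~Question.}\textit{Are the conservation results of Theorem 6.2 witnessed by polynomial time proof transformations?}

\begin{thebibliography}{99}\small
\bibitem{ACDMP} P.-E. Angl\`es d'Auriac, P. Cholak, D. Dzhafarov, B. Monin, and L. Patey, \textit{Milliken's tree theorem and its applications: a computability-theoretic perspective}, Mem. Amer. Math. Soc. 293 (2024).
\bibitem{BE} S. Bahrami and A. Enayat, \textit{Fixed points of self-embeddings of models of arithmetic}, Ann. Pure Appl. Logic 169 (2018).
\bibitem{CJS} P. Cholak, C. Jockusch, and T. Slaman, \textit{On the strength of Ramsey's theorem for pairs}, J. Symbolic Logic 66 (2001).
\bibitem{CLWY} C. T. Chong, W. Li, W. Wang, and Y. Yang, \textit{On the strength of Ramsey's theorem for trees}, Adv. Math. 369 (2020).
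\bibitem{CM} C. T. Chong and K. J. Mourad, \textit{The degree of a $\Sigma_n$ cut}, Ann. Pure Appl. Logic 48 (1990).
\bibitem{CSY} C. T. Chong, T. Slaman, and Y. Yang, \textit{The inductive strength of Ramsey's theorem for pairs}, Adv. Math. 308 (2017).
\bibitem{FKWY} M. Fiori-Carones, L. A. Ko{\l}odziejczyk, T. L. Wong, and K. Yokoyama, \textit{An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion}, arXiv:2112.10876.
\bibitem{HL} J. D. Halpern and H. L\"auchli, \textit{A partition theorem}, Trans. Amer. Math. Soc. 124 (1966).
\bibitem{Hi} J. Hirst, \textit{Combinatorics in subsystems of second order arithmetic}, Ph.D. thesis, Pennsylvania State University, 1987.
\bibitem{Hw} Hwang, proof of the $\Pi^1_1$-conservativity of $\RT$ over $\RCA+\BS^0_2$, 2026, as reported in \cite[Sec.~1.1]{Pa}.
\bibitem{IY} H. Ikari and K. Yokoyama, \textit{Low-like basis theorems for Ramsey's theorem for pairs in first-order arithmetic}, arXiv:2601.07569.
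\bibitem{Ka} R. Kaye, \textit{Models of Peano Arithmetic}, Oxford University Press, 1991.
\bibitem{KP} L. Kirby and J. Paris, \textit{Initial segments of models of Peano's axioms}, in Lecture Notes in Math. 619, Springer, 1977.
\bibitem{KY} L. A. Ko{\l}odziejczyk and K. Yokoyama, \textit{Some upper bounds on ordinal-valued Ramsey numbers for colourings of pairs}, arXiv:1807.00616.
\bibitem{Ko} R. Kossak, \textit{On extensions of models of strong fragments of arithmetic}, Proc. Amer. Math. Soc. 108 (1990); correction, ibid. 112 (1991).
\bibitem{Kr} A. Kreuzer, \textit{Primitive recursion and the chain antichain principle}, Notre Dame J. Formal Logic 53 (2012).
\bibitem{KrY} A. Kreuzer and K. Yokoyama, \textit{On principles between $\Sigma_1$- and $\Sigma_2$-induction, and monotone enumerations}, J. Math. Logic 16 (2016).
\bibitem{LPY} Q. Le Hou\'erou, L. Levy Patey, and K. Yokoyama, \textit{$\Pi^0_4$ conservation of Ramsey's theorem for pairs}, arXiv:2404.18974.
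\bibitem{LP1} Q. Le Hou\'erou and L. Patey, \textit{$\Pi^0_4$ conservation of a Carlson--Simpson lemma for 1-variable words}, arXiv:2607.28116.
\bibitem{LP2} Q. Le Hou\'erou and L. Patey, \textit{Partition theorems for Ketonen--Solovay largeness: Hardy-like version}, arXiv:2602.08778.
\bibitem{Mi} K. Milliken, \textit{A Ramsey theorem for trees}, J. Combin. Theory Ser. A 26 (1979).
\bibitem{Pa} L. Patey, \textit{The first-order part of the Ordered Variable Word theorem}, arXiv:2610.27643.
\bibitem{PY} L. Patey and K. Yokoyama, \textit{The proof-theoretic strength of Ramsey's theorem for pairs and two colors}, Adv. Math. 330 (2018).
\bibitem{Sh} S. Shelah, \textit{Primitive recursive bounds for van der Waerden numbers}, J. Amer. Math. Soc. 1 (1988).
\bibitem{Si} S. Simpson, \textit{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.
\bibitem{Ta} K. Tanaka, \textit{The self-embedding theorem of $\WKL$ and a non-standard method}, Ann. Pure Appl. Logic 84 (1997).
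\bibitem{TY} H. Towsner and K. Yokoyama, \textit{Erd\H{o}s--Moser and $\IS_2$}, arXiv:1807.04452.
\end{thebibliography}
\end{document}
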